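\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\FindPath}{\textsc{Find-Path}}
\newcommand{\FindCut}{\textsc{Find-Cut}}

\title{Path or Cut? Sublinear Approximations for\\
Stochastic $s$--$t$ Connectivity Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

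\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic $s$--$t$ connectivity testing}, each of the $m$ edges of a
graph works independently with a known probability and can be inspected at a
known cost. We must find either a working $s$--$t$ path or a failed $s$--$t$ cut
at minimum expected cost. The best approximation ratio known for general graphs
has been $O(m)$, which is attained by inspecting the edges in order of cost.

We give the first sublinear ratios. Our randomized polynomial-time strategies
always return a correct certificate. They are within $\widetilde O(m^{2/3})$ of
the optimal adaptive strategy on undirected graphs, and within
$\widetilde O(m^{8/9})$ on directed graphs. For read-once formulas with $n$
variables and arbitrary depth, we obtain the ratio $\widetilde O(n^{2/3})$, and
$\widetilde O(\sqrt n)$ when costs are equal. The proofs combine resampling and
martingale arguments for decision trees with flows, Gomory--Hu trees, and tools
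from percolation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Knowing the layout of a network does not tell us whether it works. An engineer
may need to learn whether power can still reach a hospital after a storm. A
security team may need to learn whether a chain of permissions leads from a guest
account to an administrator. In both cases the links are checked one at a time,
each check takes effort, and the investigation ends with a working route or with
a set of failures that blocks every route. Which link should be checked next?

\paragraph{Background: Stochastic Function Evaluation.}
This task is an instance of \emph{stochastic Boolean function evaluation}, also
called \emph{sequential testing}~\cite{DHK14,Unl25}. A known function must be
evaluated on independent random bits, each of which has a price. For every
function of $m$ bits, reading the bits from cheapest to most expensive is an
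$m$-approximation~\cite{KKM05,DHK14}, so this ratio is regarded as trivial. Far
better ratios are known for classes such as linear threshold
functions~\cite{DHK14}.

For $s$--$t$ connectivity, Fu et al.~\cite{FFX17} proved NP-hardness and gave an
$O(m)$-approximation. As far as we know, no polynomial-time strategy with ratio
$o(m)$ has appeared since. This is true even for series-parallel graphs, where
the task is to evaluate a \emph{read-once formula}. That case has been studied
since the 1970s, and Hellerstein, Kletenik, Liu, and Witter~\cite{HKLW22} record
its approximability as an open question; see also~\cite{NRS25,HPS26}.

\paragraph{This Work: Beating the Trivial Ratio.}
We give a positive answer to the following question.
\begin{center}
Can $s$--$t$ connectivity be tested efficiently at expected cost
$o(m)$ times the optimum?
\end{center}
Our improvement is polynomial. It holds for directed and undirected graphs, with
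no assumption on the costs or the probabilities.

\subsection{Our Results}

Table~\ref{tab:results} collects our bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Instance & Costs & Previous ratio & This work\\ \midrule
Undirected graphs (Theorem~\ref{thm:undirected}) & arbitrary & $O(m)$ & $O(m^{2/3}\log^{4/3}m)$\\
Directed graphs (Theorem~\ref{thm:directed}) & arbitrary & $O(m)$ & $O(m^{8/9}\log m)$\\
Read-once formulas (Corollary~\ref{cor:formula}) & arbitrary & $O(n)$ & $O(n^{2/3}\log^{4/3}n)$\\
Read-once formulas (Corollary~\ref{cor:formula}) & unit & $O(n)$ & $O(n^{1/2}\log^{3/2}n)$\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation ratios against the optimal adaptive
strategy. The probabilities are arbitrary in every row.}
\label{tab:results}
\end{table}

\subsubsection{Problem Setup}

An instance is a directed or undirected multigraph $G=(V,E)$ with $m\ge2$ edges,
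distinct terminals $s,t$, and rational numbers $p_e\in[0,1]$ and $c_e\ge0$ for
each edge. In the hidden \emph{configuration} $x\in\{0,1\}^E$, each edge is
independently \emph{open} ($x_e=1$) with probability $p_e$ and \emph{closed}
otherwise. Querying $e$ reveals $x_e$ and costs $c_e$.

A strategy queries edges adaptively until the answers contain a
\emph{certificate}: an open path from $s$ to $t$, or a set of closed edges that
meets every path from $s$ to $t$. Let $\opt$ be the least expected cost of any
strategy, with no limit on computation. An \emph{$r$-approximation} is a
polynomial-time randomized strategy that always finds a certificate and has
expected cost at most $r\cdot\opt$.

\subsubsection{Strategies for General Networks}

\begin{theorem}\label{thm:undirected}
Stochastic $s$--$t$ connectivity testing has an
$O(m^{2/3}\log^{4/3}m)$-approximation on undirected graphs.
\end{theorem}

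\begin{theorem}\label{thm:directed}
Stochastic $s$--$t$ connectivity testing has an
$O(m^{8/9}\log m)$-approximation on directed graphs.
\end{theorem}

\paragraph{Planar Networks and Read-Once Formulas.}
An undirected instance is \emph{$s$--$t$ planar} if $G$ remains planar when an
edge $st$ is added. Planar duality gives a better bound for these instances.

\begin{theorem}\label{thm:planar}
There is an $O(m^{1/2}\log^{3/2}m)$-approximation on $s$--$t$ planar instances
with unit costs.
\end{theorem}

A read-once formula over AND, OR, and NOT becomes such a network in the standard
way. Push negations to the leaves and absorb them into the probabilities, then
replace AND by series composition and OR by parallel composition.

\begin{corollary}\label{cor:formula}
Evaluating a read-once formula on $n$ independent variables has an
$O(n^{2/3}\log^{4/3}n)$-approximation. With unit costs it has an
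$O(n^{1/2}\log^{3/2}n)$-approximation.
\end{corollary}

\subsection{Related Work}

\paragraph{Testing Networks and Formulas.}
Reductions to stochastic submodular cover~\cite{DHK14,FFX17} give a ratio
logarithmic in the numbers of $s$--$t$ paths and cuts. They work with lists of
these objects, which can be exponentially long. Guo et al.~\cite{GLN24} study a
unit-cost version with a query limit. They show that computing its optimum is
\#P-hard, and they give exact algorithms and heuristics. Other recent work treats
basis testing in partition matroids~\cite{HPS26} and the identification of
minimum spanning trees~\cite{DHKS26}.

Read-once formulas of depth two can be evaluated optimally, but the depth-first
strategies that do so can be far from optimal on deeper
formulas~\cite{BU00,GHJM06}. Happach, Hellerstein, and Lidbetter~\cite{HHL22}
approximate the best \emph{non-adaptive} strategy within a factor of $8$ in
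pseudo-polynomial time. That benchmark can exceed ours by a nearly linear
factor~\cite{HKLW22}.

\paragraph{Influences and Heavy Queries.}
For uniform inputs, Blanc, Lange, and Tan~\cite{BLT21} query the variable with
the best ratio of influence to cost. Their strategy may err, and its guarantee
depends on the error and on the total influence. Nadimpalli, Qiao, and
Rubinfeld~\cite{NQR25} extend this to unknown costs. They bound the expenditure
on each variable through the martingale formed by its conditional influence.
Lemma~\ref{lem:prepare} applies that accounting to a different score. Querying
everything whose conditional score exceeds a threshold is also the heavy-query
method of~\cite{IR89,BM09}. The coupling in Lemma~\ref{lem:resample} comes from
the proof of the OSSS inequality~\cite{OSSS05}.

\paragraph{Search Techniques.}
We use three further classical methods: the local-ratio rule for vertex
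cover~\cite{BE81}, the electrical analysis of random walks~\cite{CRR89}, and
sprinkling in the style of Grimmett and Marstrand~\cite{GM90}.

\subsection{Discussion}

We do not claim that our exponents are optimal. Two questions remain open here.
\begin{itemize}
\item \textbf{Smaller ratios.} Is the ratio $m^{o(1)}$ achievable, at least for
read-once formulas of unbounded depth?
\item \textbf{Directed graphs.} Can the directed bound match the undirected one?
We lose on both sides of the problem, since neither Gomory--Hu trees nor
reversible random walks are available.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim}
lists our tools. Section~\ref{sec:alg} presents the strategy and derives
Theorems~\ref{thm:undirected} and~\ref{thm:directed} from guarantees for two
subroutines. These guarantees are proved in Sections~\ref{sec:cut}
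and~\ref{sec:path}. Section~\ref{sec:planar} proves Theorem~\ref{thm:planar}.

\section{Technical Overview}\label{sec:overview}

We guess by doubling how much the optimal strategy $T$ spends, and rescale the
guess to $1$. For a parameter $k$, we buy every edge of cost below $1/k$, paying
at most $m/k$. Within its budget, $T$ can now read at most $k$ further edges. We
do not know which ones, and a certificate that is cheap to verify may still be
very expensive to find.

\paragraph{Packing Certificates.}
Given a configuration, pack up to $M$ cheap open paths that share no unqueried
edge. The \emph{score} of an edge is the conditional probability that this
packing uses it. We query edges whose score exceeds their cost until none is
left.

Now run $T$ on $x$, and resample the edges it read to get a configuration $z$.
This $z$ is independent of the run of $T$. As the scores are small, the packing
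of $z$ usually avoids the edges read by $T$, so it is also a packing of $x$. If
$T$ found a path and the packing has room, we can add that path. Thus $x$ would
have a better packing than $z$ on average, although the two have the same law.
We conclude that $T$ rarely finds a path, or the packing is usually full.

\paragraph{From Many Paths to One.}
In an undirected graph, a full packing makes the effective resistance between
$s$ and $t$ at most $2/M$. A random walk then finds a path at cost $O(m/M)$. In a
directed graph, we first discard edges that the packing seldom uses. We then run
a search that keeps only a bounded number of candidates in each round.

\paragraph{Guessing and Repairing a Cut.}
For cuts we apply the same comparison to a different potential, which measures
how finely cheap closed cuts divide the vertices. It shows that the cut found by
$T$ in $x$ is close to a closed cut of the independent configuration $z$. Hence,
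if $T$ often finds a cut, some \emph{fixed} cut is usually close to a closed one.
We compute such a cut by submodular minimization and repair it by local
exploration.

\paragraph{The Exponent.}
In undirected graphs, with $M\approx k$, the high-score edges cost
$\widetilde O(k^2)$ and everything else costs $O(m/k)$. These terms balance at
$k\approx m^{1/3}$. In directed graphs the first term becomes $O(k^8)$.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-two logarithm and $c(F)=\sum_{e\in F}c_e$. The set
$\delta(S)$ consists of the edges leaving $S\subseteq V$. In an undirected graph,
these are the edges with exactly one end in $S$. We delete isolated non-terminal
vertices, so that $|V|\le2m+2$.

A \emph{state} $\rho$ records the queried edges and their values. Let $\mu_\rho$
be the product law of $x$ given $\rho$. A strategy's coins are independent of
$x$, so $\mu_\rho$ is also the law of $x$ given the strategy's entire history.
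We fix an optimal deterministic strategy $T$ and let $C=C(x)$ be its cost. Thus
$\Ex C=\opt$.

\subsection{Standard Tools}

\begin{fact}[Gomory--Hu \cite{GH61}]\label{fact:gh}
For an undirected graph with nonnegative capacities, one can compute in
polynomial time a tree on $V$ with the following properties. Deleting a tree edge
$uv$ splits $V$ into the two sides of a minimum $u$--$v$ cut, whose capacity is
the \emph{value} of the tree edge. The minimum cut capacity between any two
vertices is the least value on the tree path between them.
\end{fact}

\begin{fact}[\cite{GLS81}]\label{fact:sfm}
A rational-valued submodular function that can be evaluated in polynomial time
can be minimized in polynomial time.
\end{fact}

\begin{fact}[{See \cite[Chapter~2]{LP16}}]\label{fact:walk}
Consider a finite connected network with conductances $w_e$, loops allowed. Let
$w(u)$ be the total conductance at $u$, counting each loop once, and let
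$R_{\mathrm{eff}}$ be the effective resistance between $s$ and $t$. The network
random walk from $s$, stopped at $t$, takes in expectation at most
$w(u)R_{\mathrm{eff}}$ steps from $u$. Also,
$R_{\mathrm{eff}}\le\sum_e\theta_e^2/w_e$ for every unit $s$--$t$ flow $\theta$.
\end{fact}

\begin{fact}\label{fact:bk}
Choose elements of a finite set independently. Let $\nu$ be the largest number of
pairwise disjoint members of a fixed family of nonempty sets that lie inside the
chosen set. Then $\Pr[\nu=0]\cdot\Ex\nu\le1$.
\end{fact}

\begin{proof}
The van den Berg--Kesten inequality~\cite{BK85} says that two increasing events
occur disjointly with probability at most the product of their probabilities.
With $q=\Pr[\nu\ge1]$, it gives $\Pr[\nu\ge i]\le q^i$ by induction. Summing
over $i\ge1$ gives $(1-q)\Ex\nu\le1$.
\end{proof}

\subsection{Estimating Expectations}\label{sec:sampling}

Our strategy runs in phases. Each phase needs expectations under $\mu_\rho$ of
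polynomial-time computable functions with values in $[0,\mathrm{poly}(m)]$, to
additive accuracy $1/\mathrm{poly}(m)$. It estimates them in polynomially many
batches, each using fresh simulated configurations. Simulation requires no
queries. By Hoeffding's inequality, polynomially many samples make all estimates
in a phase accurate with probability at least $1-1/m$. This holds even when a
batch estimates one expectation for each of the $2^{|V|}$ vertex sets.

We analyze an idealized phase in which every inaccurate batch is replaced by
exact values. It agrees with the real phase except with probability $1/m$. We
account for the difference in the proof of Proposition~\ref{prop:phase}.

\section{The Query Strategy}\label{sec:alg}

The strategy uses two integer parameters, $k$ and $M$. Their values are below,
together with a bound $\Gamma$ proved in Section~\ref{sec:cut} and the resulting
quantity $\Lambda=m/k+kM+\Gamma$. In both cases $2\le k\le m$.
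\[
\begin{array}{lllll}
\toprule
 & k & M & \Gamma & \Lambda\\ \midrule
\text{undirected} & \lceil(m/\log m)^{1/3}\rceil & k\lceil\log m\rceil
 & O(k^2\log m) & O(m^{2/3}\log^{1/3}m)\\
\text{directed} & \lceil m^{1/9}\rceil & k^7 & 16k^5 & O(m^{8/9})\\
\bottomrule
\end{array}
\]
We may assume that some cost is positive. Let $B_0$ be the least positive cost.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} For $B=B_0,2B_0,4B_0,\dots$, run the following phase.
\begin{enumerate}
\item Query every unqueried edge of cost less than $B/k$. Stop if a certificate
is known.
\item Query edges of high score, as described in Section~\ref{sec:scores}. Let
$\rho$ be the resulting state.
\item Run \FindCut{} and \FindPath{}, each starting from $\rho$. Stop if a
certificate is known.
\end{enumerate}
\end{minipage}}
\end{center}

In Step~3, each subroutine ignores what the other learns, and a repeated query is
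answered from memory. Phase $B$ only queries edges of cost at most $B$.

\begin{proposition}\label{prop:phase}
Condition on a history in which Step~1 of phase $B$ ends in a state $\rho_0$ with
no certificate. Then Steps~2 and~3 take polynomial time and have expected cost
$O(\Lambda B)$. They end without a certificate with probability
$O\big(\Ex[\min\{C/B,1\}\mid\rho_0]\big)$.
\end{proposition}

We will use the following observation twice:
\begin{equation}\label{eq:floor}
\text{if Step~1 of phase $B$ ends without a certificate, then } C\ge B/k.
\end{equation}
Indeed, if $C<B/k$, then Step~1 has revealed every edge that $T$ reads.

\begin{proof}[Proof of Theorems~\ref{thm:undirected} and~\ref{thm:directed}
from Proposition~\ref{prop:phase}]
Once $B/k$ exceeds every cost, Step~1 reveals all of $x$. So the strategy finds a
certificate after a number of phases polynomial in the input length.

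Step~1 of the first phase is free. The rest of that phase runs only if $C>0$, and
then $C\ge B_0$. Its expected cost is therefore $O(\Lambda\cdot\opt)$.

Phase $2B$, if it is reached, has expected cost $O(\Lambda B)$. This includes at
most $2mB/k$ for Step~1. By Proposition~\ref{prop:phase} and~\eqref{eq:floor},
it is reached with probability $O(\Ex[\min\{C/B,1\}\ind\{B\le kC\}])$. The
phases after the first thus have total expected cost
\[
O(\Lambda)\cdot\Ex\sum_{B=2^iB_0\le kC}\min\{C,B\}
\le O(\Lambda)\cdot(3+\log k)\,\Ex C .
\]
The ratio is $O(\Lambda\log m)$, as claimed in both theorems.
\end{proof}

For the rest of the paper, fix a phase and a state $\rho_0$ as in
Proposition~\ref{prop:phase}. Rescale the costs so that $B=1$. An edge is
\emph{expensive} if its cost exceeds $1$; no such edge has been queried. An edge
is \emph{active} if it is unqueried in $\rho_0$ and is not expensive. Active
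edges have costs in $[1/k,1]$, and they keep this name after being queried. All
configurations below agree with $\rho_0$.

\subsection{Two Scores}\label{sec:scores}

\begin{definition}[Packing]\label{def:packing}
Let the configuration $z$ agree with a state $\rho$. A \emph{packing} is a list
of at most $M$ paths from $s$ to $t$ that are open in $z$ and use no expensive
edge, such that no edge unqueried in $\rho$ lies on two of them. Its
\emph{value} is
\[
c(\text{unqueried edges used})+2\,(M-\text{number of paths}).
\]
\end{definition}

A packing of least value is obtained from an integral minimum-cost flow of value
$M$. Edges known to be open get capacity $M$ and cost $0$. Unqueried active edges
that are open in $z$ get capacity $1$ and cost $c_e$. An extra edge from $s$ to
$t$ gets capacity $M$ and cost $2$.

Fix a deterministic algorithm for this problem, and call its output \emph{the}
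packing of $z$. Let $\Phi_\rho(z)\in[0,2M]$ be its value, and let $D_\rho(z)$ be
the set of unqueried edges it uses. It is \emph{full} if it has $M$ paths. Each
of its paths has at most $2k$ unqueried edges, since otherwise deleting that path
would lower the value.

Section~\ref{sec:cut} defines a polynomial-time computable \emph{cut score}
$g_e(z)\ge0$ for each active edge $e$. These functions depend on $\rho_0$ but not
on later states, and $\sum_eg_e(z)\le\Gamma$ for every $z$. For an unqueried
active edge, put
\[
\sigma_e(\rho)=\Pr_{z\sim\mu_\rho}[e\in D_\rho(z)]+\Ex_{z\sim\mu_\rho}[g_e(z)].
\]
Step~2 estimates each $\sigma_e(\rho)$ to within $1/(2k)$. If some estimate is at
least $3c_e/2$, it queries one such edge and repeats. Otherwise it stops. Thus
every queried edge has $\sigma_e\ge c_e$ when it is queried. The final state is
\emph{regular}, meaning that $\sigma_e\le2c_e$ for every unqueried active edge.

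\begin{lemma}\label{lem:prepare}
Step~2 has expected cost at most $2kM+\Gamma$.
\end{lemma}

\begin{proof}
Suppose that the $i$-th query is made in state $\rho_i$, to the edge $e_i$. Given
the history up to the choice of $e_i$, the configuration $x$ has law
$\mu_{\rho_i}$. Therefore
\[
\Ex\sum_ic_{e_i}\le\Ex\sum_i\sigma_{e_i}(\rho_i)
=\Ex\sum_i\ind\{e_i\in D_{\rho_i}(x)\}+\Ex\sum_ig_{e_i}(x).
\]
For the cut scores, this is optional stopping of the martingale
$\Ex[g_e(x)\mid\rho_i]$ at the moment $e$ is chosen. No edge is queried twice, so
the last sum is at most $\Gamma$.

The packing of $x$ remains a packing after a query, so $\Phi_\rho(x)$ never
increases. If $e_i\in D_{\rho_i}(x)$, it falls by at least $c_{e_i}\ge1/k$. As it
lies in $[0,2M]$, this happens at most $2kM$ times.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:phase}}

Let $\widehat T$ run $T$ from the beginning, ignoring our state, and stop before
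any query that would take its total cost above $1$. Its \emph{transcript} is its
list of queries and answers. Let $\Path$ and $\Cut$ be the events that the
transcript contains a certificate of the respective kind. For a regular state
$\rho$, define
\[
\alpha=\Pr[\Path\mid\rho],\qquad \gamma=\Pr[\Cut\mid\rho],\qquad
\eps=\Ex[\min\{C,1\}\mid\rho].
\]
If neither event occurs, then $C>1$. Together with~\eqref{eq:floor}, this gives
\begin{equation}\label{eq:three}
\alpha+\gamma+\eps\ge1\qquad\text{and}\qquad\eps\ge1/k.
\end{equation}
The next two lemmas are proved in Sections~\ref{sec:cut} and~\ref{sec:path}.
Failure probabilities in them are over $x\sim\mu_\rho$ and the subroutine's
coins.

\begin{lemma}\label{lem:cut}
From a regular state, \FindCut{} takes polynomial time and costs $O(m/k)$. Its
failure probability $\varphi_{\mathrm{cut}}$ satisfies
$\gamma\varphi_{\mathrm{cut}}\le5\eps+1/k$.
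\end{lemma}

\begin{lemma}\label{lem:path}
From a regular state, \FindPath{} takes polynomial time and costs $O(m/k+k)$. Its
failure probability $\varphi_{\mathrm{path}}$ satisfies
$\alpha\varphi_{\mathrm{path}}\le8\eps+19/k$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:phase} assuming
Lemmas~\ref{lem:cut} and~\ref{lem:path}]
For the idealized phase, the cost bound follows from
Lemmas~\ref{lem:prepare}--\ref{lem:path}. Let $\varphi$ be the probability, given
$\rho$, that both subroutines fail. By~\eqref{eq:three},
\[
\varphi\le(\alpha+\gamma+\eps)\varphi
\le\alpha\varphi_{\mathrm{path}}+\gamma\varphi_{\mathrm{cut}}+\eps
\le14\eps+20/k\le34\eps .
\]
Averaging over $\rho$ gives the failure bound. Steps~2 and~3 never cost more than
$m$. So passing to the real phase adds at most $1$ to the expected cost, and at
most $1/m\le1/k\le\Ex[\min\{C,1\}\mid\rho_0]$ to the failure probability.
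\end{proof}

\subsection{Resampling the Optimal Strategy}

Regularity is used only through the following lemma. Draw $x,y\sim\mu_\rho$
independently. Let $Q$ be the set of edges that $\widehat T$ reads on $x$ and
that are unqueried in $\rho$. All of them are active. Let $z$ agree with $y$ on
$Q$ and with $x$ elsewhere.

\begin{lemma}\label{lem:resample}
The configuration $z$ has law $\mu_\rho$ and is independent of the transcript of
$\widehat T$ on $x$. If $\rho$ is regular, then
\[
\Ex\,|D_\rho(z)\cap Q|\le2\eps\qquad\text{and}\qquad
\Ex\sum_{e\in Q}g_e(z)\le2\eps .
\]
\end{lemma}

\begin{proof}
Conditioning on a transcript fixes $Q$ and the values of $x$ on $Q$. It leaves
the law of the other unqueried coordinates unchanged. So $z$ has law $\mu_\rho$
given each transcript. By this independence, the two expectations add up to
\[
\sum_e\Pr[e\in Q]\,\sigma_e(\rho)\le2\,\Ex\, c(Q)\le2\eps.\qedhere
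\]
\end{proof}

\section{Finding a Cut: Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

Put $R=m/k$. The \emph{volume} $\vol(v)$ of a vertex is the total cost of the
active edges incident to it, plus $R$ if $v\in\{s,t\}$. The volume of a set is
the sum over its vertices, so $\vol(V)\le4m$.

An edge is \emph{passable} in $z$ if it is open in $z$ or expensive. Give each
passable edge capacity $2$, each closed active edge capacity $c_e$, and each edge
known to be closed in $\rho_0$ capacity $0$. Let $\capa_z(S)$ be the total
capacity of $\delta(S)$. Let $b(S)$ be the value of $\capa_z(S)$ when all active
edges are closed. If $\capa_z(S)\le1$, then $\delta(S)$ has no passable edge and
at most $k$ active edges.

A pair $(u,v)$ \emph{violates $S$ in $z$} if $u\in S$, $v\notin S$, and a
passable path leads from $u$ to $v$. The next lemma supplies the cut scores. It
also supplies a \emph{mismatch} function $\mis$, which measures how hard the
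violations are to repair.

\begin{lemma}\label{lem:potential}
There are nonnegative functions $g_e(z)$, $\mis(S,z)$, and $\Psi(z)$, computable
in polynomial time and bounded by $\mathrm{poly}(m)$, with the following
properties.
\begin{enumerate}
\item[(a)] $\sum_eg_e(z)\le\Gamma$. For directed graphs $\Gamma=16k^5$. For
undirected graphs $\Gamma=O(\kappa k\log m)$, where $\kappa\le k$ is the largest
ratio between the costs of two active edges.
\item[(b)] The function $\mis(\cdot,z)$ is rational-valued and submodular.
\item[(c)] If $b(S)\le1$ and $\mis(S,z)<1$, then some set $X\subseteq V$ with
$\vol(X)<R$ contains a vertex of every pair that violates $S$ in $z$.
\item[(d)] If $x$ and $z$ differ only on a set $Q$ of active edges, and
$\capa_x(S)\le1$, then
\[
\Psi(x)\ge\Psi(z)+\mis(S,z)-2\sum_{e\in Q}g_e(z).
\]
\end{enumerate}
\end{lemma}

Call $S$ a \emph{source side} if $s\in S$ and $t\notin S$.

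\begin{lemma}\label{lem:repair}
There is a polynomial-time procedure that takes a source side $S$ with
$b(S)\le1$ and spends at most $1+2R$. It finds a closed $s$--$t$ cut whenever
some set $X$ with $\vol(X)<R$ contains a vertex of every pair that violates $S$
in $x$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cut} assuming Lemmas~\ref{lem:potential}
and~\ref{lem:repair}]
Define
\[
L(S)=b(S)+\Ex_{z\sim\mu_\rho}\mis(S,z),
\]
and let $L^*$ be its minimum over source sides. \FindCut{} replaces the
expectation by a sample average that is accurate to $1/(2k)$ for all $S$. The
resulting function is submodular by~(b), since $b$ is a cut function.
Fact~\ref{fact:sfm} therefore yields a source side $S'$ with
$L(S')\le L^*+1/k$.

If $b(S')>1$, the subroutine gives up. Otherwise it applies
Lemma~\ref{lem:repair} to $S'$. By~(c), it then fails only if $\mis(S',x)\ge1$.
In both cases it fails with probability at most $L(S')$, using Markov's
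inequality in the second. So $\varphi_{\mathrm{cut}}\le L^*+1/k$, and it remains
to prove $\gamma L^*\le5\eps$.

Take $x,z,Q$ as in Lemma~\ref{lem:resample}. On the event $\Cut$, let $S_T$ be
the set of vertices reachable from $s$ without using an edge that $\widehat T$
found closed. This is a source side, and
\[
\capa_x(S_T)=b(S_T)\le\min\{C,1\}.
\]
Off that event, let $S_T=\emptyset$. Apply~(d) to $S_T$ and take expectations.
Since $\Ex\Psi(x)=\Ex\Psi(z)$, Lemma~\ref{lem:resample} gives
$\Ex[\ind_{\Cut}\,\mis(S_T,z)]\le4\eps$. Both $\Cut$ and $S_T$ are determined by
the transcript, which is independent of $z$. Hence
\[
\gamma L^*\le\Ex[\ind_{\Cut}L(S_T)]
=\Ex[\ind_{\Cut}\,b(S_T)]+\Ex[\ind_{\Cut}\,\mis(S_T,z)]\le5\eps.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:potential} for Directed Graphs}

Say that $z$ \emph{separates} an ordered pair $(u,v)$ if some set $U$ has
$u\in U$, $v\notin U$, and $\capa_z(U)\le1$. For each separated pair, fix such a
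set $U_{uv}$ by a minimum cut computation. Give the pair $(u,v)$ the weight
$(k/R)^2\vol(u)\vol(v)$. Define
\begin{align*}
\Psi(z)&=\text{the total weight of the pairs separated by $z$},\\
g_e(z)&=\text{the total weight of those separated pairs with $e\in\delta(U_{uv})$},\\
\mis(S,z)&=\text{the total weight of the pairs that violate $S$ in $z$}.
\end{align*}

\emph{(a)} All pairs together weigh at most $(k/R)^2(4m)^2=16k^4$. Each
$\delta(U_{uv})$ has at most $k$ active edges.

\emph{(b)} The function $\mis(\cdot,z)$ is a directed cut function with
nonnegative rational weights.

\emph{(c)} Since $b(S)\le1$, every passable edge of $\delta(S)$ is active, and
there are at most $k$ of them. For such an edge $e$, let $I_e$ be the set of
vertices in $S$ with a passable path to its tail. Let $O_e$ be the set of
vertices outside $S$ with a passable path from its head. The violating pairs are
exactly $\bigcup_eI_e\times O_e$. As $\mis(S,z)<1$, we have
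$\vol(I_e)\vol(O_e)<(R/k)^2$, so one of these two sets has volume less than
$R/k$. Let $X$ be the union of these small sets.

\emph{(d)} A pair separated by $z$ is also separated by $x$, unless
$\delta(U_{uv})$ meets $Q$. The exceptions weigh at most $\sum_{e\in Q}g_e(z)$.
A pair that violates $S$ in $z$ is not separated by $z$, but it is separated by
$x$ through the set $S$. \qed

\subsection{Proof of Lemma~\ref{lem:potential} for Undirected Graphs}

Here a more economical potential is available. Define
\[
\psi(0)=0,\qquad \psi(a)=a\Big(1+\ln\frac1a\Big)\ \text{ for }0<a\le1,\qquad
\psi(a)=1\ \text{ for }a\ge1 .
\]
The strategy needs only additive approximations of its values. The function
$\psi$ is nondecreasing and concave, hence subadditive, and
$\psi(a)\ge\min\{a,1\}$. We claim that
\begin{equation}\label{eq:psi}
\psi(a)+\psi(a')\ge\psi(a+a')+\min\{a,a',1\}\qquad(a,a'\ge0).
\end{equation}
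Assume $a\le a'$. Concavity gives $\psi(a+a')-\psi(a')\le\psi(2a)-\psi(a)$, so
it suffices to show $2\psi(a)-\psi(2a)\ge\min\{a,1\}$. The left side is
$2a\ln2$ for $a\le1/2$, and it is $1$ for $a\ge1$. On $[1/2,1]$ it equals the
concave function $2\psi(a)-1$, and the inequality holds at both endpoints. This
proves~\eqref{eq:psi}.

Call two vertices equivalent in $z$ if no set $U$ with $\capa_z(U)\le1$ contains
exactly one of them. The equivalence classes are the \emph{classes} of $z$. Fix a
Gomory--Hu tree for $\capa_z$ and root it at $s$. By Fact~\ref{fact:gh}, the
classes are the components left after deleting the tree edges of value at most
$1$. For each class $K$ other than the root class, let $U_K\supseteq K$ be the
vertex set of the subtree below the edge that joins $K$ to its parent. Then
$\capa_z(U_K)\le1$.

For $Y\subseteq V$, write $\|Y\|=\vol(Y)/R$. With $K$ ranging over the classes of
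$z$, define
\begin{gather*}
\Psi(z)=\sum_K\psi(\|K\|),\qquad
g_e(z)=\sum_{K\text{ non-root}:\ e\in\delta(U_K)}\psi(\|K\|),\\
\mis(S,z)=\sum_K\min\{\|K\cap S\|,\ \|K\setminus S\|,\ 1\}.
\end{gather*}

\emph{(a)} There is nothing to prove if no edge is active. Otherwise, let
$c_{\min}\ge1/k$ be the least active cost, and let $W\le\kappa mc_{\min}$ be the
total active cost. Classes that contain a terminal contribute at most $2$ to
$\Psi(z)$. The other classes have total volume at most $2W$. Any of them with
positive volume has $\|K\|\ge1/(kR)=1/m$, and so
$\psi(\|K\|)\le(1+\ln m)\|K\|$. Each $\delta(U_K)$ has at most $1/c_{\min}$
active edges. Therefore
\[
\sum_eg_e(z)\le\frac{\Psi(z)}{c_{\min}}
\le\frac{2+2W(1+\ln m)/R}{c_{\min}}\le2k+2\kappa k(1+\ln m).
\]

\emph{(b)} Each summand of $\mis(S,z)$ is rational. It is a concave function of
the nonnegative modular function $S\mapsto\|K\cap S\|$, and so it is submodular.

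\emph{(c)} From each class $K$, put into $X$ whichever of $K\cap S$ and
$K\setminus S$ has smaller volume. As $\mis(S,z)<1$, no summand equals $1$, and
so $\|X\|=\mis(S,z)<1$. The two vertices of a violating pair lie in one class and
on opposite sides of $S$. One of them is therefore in $X$.

\emph{(d)} Call a non-root class $K$ of $z$ \emph{hit} if $\delta(U_K)$ meets
$Q$. Call all other classes, including the root class, \emph{intact}. For an
intact non-root class, $\capa_x(U_K)=\capa_z(U_K)\le1$.

Take two distinct intact classes. One of them, say $K$, is not an ancestor of the
other. Then $K$ is non-root, and $U_K$ contains $K$ and avoids the other class.
Recall also that $\capa_x(S)\le1$. Let $\mathcal Y$ consist of the sets $K\cap S$
and $K\setminus S$ for all intact $K$. We have shown that each class $J$ of $x$
meets at most one member of $\mathcal Y$. Monotonicity and subadditivity of
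$\psi$ now give
\[
\Psi(x)=\sum_J\psi(\|J\|)\ge\sum_{Y\in\mathcal Y}\sum_J\psi(\|J\cap Y\|)
\ge\sum_{Y\in\mathcal Y}\psi(\|Y\|).
\]
By~\eqref{eq:psi}, the right side is at least
\[
\sum_{K\text{ intact}}
\Big(\psi(\|K\|)+\min\{\|K\cap S\|,\|K\setminus S\|,1\}\Big).
\]
The same sum over all classes equals $\Psi(z)+\mis(S,z)$. Each omitted term is at
most $2\psi(\|K\|)$, and
$\sum_{K\text{ hit}}\psi(\|K\|)\le\sum_{e\in Q}g_e(z)$. This proves~(d). \qed

\subsection{Proof of Lemma~\ref{lem:repair}}

First query the active edges of $\delta(S)$, at cost at most $b(S)\le1$. The
\emph{items} are the two terminals and the active edges that are still
unqueried. Each item is inner or outer, and has one or two \emph{locations}.
\begin{itemize}
\item The terminal $s$ is inner and $t$ is outer. Each is located at itself.
\item In an undirected graph, an edge item has both ends on one side of $S$. It
is inner if they lie in $S$ and outer otherwise. It is located at both ends.
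\item In a directed graph, an edge item with its head in $S$ is inner and is
located at its head. Any other edge item has both ends outside $S$. It is outer
and is located at its tail.
\end{itemize}
An edge is \emph{known passable} if it is expensive or known to be open. An inner
item and an outer item \emph{conflict} if a known passable path leads from a
location of the first to a location of the second.

\paragraph{No conflict means success.}
Suppose that there is no conflict. Let $U$ be the set of vertices reachable from
locations of inner items along known passable edges. Then $s\in U$ and
$t\notin U$. An edge of $\delta(U)$ is not known passable. It is not an inner
item, whose head (or both ends) would lie in $U$. It is not an outer item, whose
tail (or both ends) would lie outside $U$. So every edge of $\delta(U)$ is known
to be closed.

\paragraph{Resolving conflicts.}
We use the local-ratio rule of~\cite{BE81}. Each edge item starts with
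\emph{residual} $c_e$, and each terminal has residual $\infty$. While there is a
conflict, choose one and let $\Delta$ be the smaller residual of its two items.
Give up if the sum of all values of $\Delta$, including this one, exceeds $R$.
Otherwise subtract $\Delta$ from both residuals, and query one of the two items
whose residual is now zero. That edge ceases to be an item.

There are at most $m$ such queries. Each queried edge has had its whole cost
subtracted, so the queries cost at most $2\sum\Delta\le2R$.

Suppose that $X$ exists. It contains no terminal, since terminals have volume at
least $R$. The two locations in a conflict form a pair that violates $S$ in $x$.
So one of the two items is an edge incident to $X$, and $\Delta$ is at most its
residual. Charge $\Delta$ to that edge. No edge is charged more than its cost.
Hence the sum of the values of $\Delta$, including the current one, never exceeds
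$\vol(X)<R$. The procedure does not give up, and it ends with no conflict. \qed

\section{Finding a Path: Proof of Lemma~\ref{lem:path}}\label{sec:path}

If $\rho$ already contains an open $s$--$t$ path, \FindPath{} returns it. Assume
from now on that it does not. Let $\beta$ be the probability under $\mu_\rho$
that the packing is not full. Lemma~\ref{lem:path} follows at once from the next
two lemmas.

\begin{lemma}\label{lem:full}
If $\rho$ is regular, then $\alpha\beta\le4\eps$.
\end{lemma}

\begin{lemma}\label{lem:search}
There is a polynomial-time procedure \FindPath{} that costs $O(m/k+k)$ and finds
an open $s$--$t$ path except with probability $2\beta+19/k$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:full}}

Take $x,z,Q$ as in Lemma~\ref{lem:resample}. Delete from the packing of $z$ every
path that meets $Q$. At most $|D_\rho(z)\cap Q|$ paths are deleted, and each
deletion raises the value by at most $2$. The remaining paths are open in $x$.

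On the event $\Path$, the transcript contains a path that is open in $x$ and
costs at most $1$. All its unqueried edges lie in $Q$. If the packing of $z$ was
not full, we may add this path, which lowers the value by at least $1$. Hence
\[
\Phi_\rho(x)\le\Phi_\rho(z)+2|D_\rho(z)\cap Q|
-\ind_{\Path}\cdot\ind\{\text{the packing of $z$ is not full}\}.
\]
Now take expectations. By Lemma~\ref{lem:resample}, the two $\Phi_\rho$ terms
cancel, the two indicators are independent, and
$2\,\Ex|D_\rho(z)\cap Q|\le4\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:search} for Undirected Graphs}

Contract the edges known to be open in $\rho$. Of the other edges, keep only the
unqueried active ones that are not loops. Start a walk at $s$. At a vertex $u$,
choose an incident edge $e$ with probability proportional to $1/c_e$. Query it if
necessary, cross it if it is open, and stay at $u$ otherwise. Charge $c_e$ for
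this step whether or not the query is new.

A \emph{trial} runs the walk until it reaches $t$, or until the next step would
take its total charge above $8m/M$. A trial has at most $8mk/M$ steps.
\FindPath{} runs $\lceil\log k\rceil$ independent trials, and gives up at once if
$s$ has no incident edge. Since $M=k\lceil\log m\rceil$, it costs at most $8m/k$.

Fix a configuration $x$ whose packing is full. The walk is the network random
walk on the open component of $s$, with conductances $1/c_e$. A closed edge acts
as a loop at each of its ends. Averaging the $M$ paths of the packing gives a
unit flow that is supported on $D_\rho(x)$ and is at most $1/M$ on each edge. By
Fact~\ref{fact:walk},
\[
R_{\mathrm{eff}}\le\frac{c(D_\rho(x))}{M^2}=\frac{\Phi_\rho(x)}{M^2}\le\frac2M .
\]
A step from $u$ has expected charge $\deg(u)/w(u)$. By Fact~\ref{fact:walk}
again, the expected charge of the untruncated walk until it reaches $t$ is at
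most $\sum_u\deg(u)R_{\mathrm{eff}}\le4m/M$. By Markov's inequality, each trial
succeeds with probability at least $1/2$. The overall failure probability is
therefore at most $\beta+1/k$. \qed

\subsection{Proof of Lemma~\ref{lem:search} for Directed Graphs}

Recall that $M=k^7$, and put
\[
\ell=2k,\qquad\eta=\frac{M}{8m\ell},\qquad
N=\Big\lceil\frac{k\ell^3}{\eta}\Big\rceil .
\]
The procedure will make at most $\ell N=O(m/k+k)$ queries, each of cost at most
$1$. In bounding its failure probability we may assume $\beta\le1/2$, as the
claim is otherwise trivial. We show that it then fails with probability at most
$19/k$.

Call the active edges that are unqueried in $\rho$ \emph{sites}. For sites $u$
and $v$, write $u\to v$ if a path, possibly empty, of edges known to be open in
$\rho$ leads from the head of $u$ to the tail of $v$. Define $s\to v$ and
$u\to t$ in the same way. Each path of a packing gives a sequence of distinct
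sites with
\[
s\to v_j\to\dots\to v_1\to t,\qquad 1\le j\le\ell .
\]
Different paths of the packing share no site.

Let $A$ be a set of pairs $(v,i)$, where $v$ is a site and $1\le i\le\ell$. An
\emph{$A$-chain} is a nonempty sequence of distinct sites
$v_j\to\dots\to v_1\to t$ with $(v_i,i)\in A$ for every $i$. It need not be
attached to $s$. Let $q_A(v,i)$ be the probability under $\mu_\rho$ that some
path of the packing is an $A$-chain with $v_i=v$.

\paragraph{Pruning.}
Start with all pairs in $A$. Estimate each $q_A(v,i)$ to within $\eta/2$. If some
pair in $A$ has an estimate below $3\eta/2$, remove it and repeat. This requires
no queries.

Consider the expected number of paths of the packing that are $A$-chains.
Initially it is at least $(1-\beta)M\ge M/2$. Removing $(v,i)$ lowers it by
$q_A(v,i)\le2\eta$. There are at most $m\ell$ removals, and $2\eta m\ell=M/4$. So
the final set $A$ has two properties.
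\begin{enumerate}
\item[(P1)] In expectation, at least $M/4$ paths of the packing are $A$-chains.
\item[(P2)] Every $(v,i)\in A$ has $q_A(v,i)\ge\eta$.
\end{enumerate}

\paragraph{Sprinkling.}
We give each site $v$ independent bits $\xi_v^0,\dots,\xi_v^\ell$ with
\[
\Pr[\xi_v^0=1]=(1-1/\ell)p_v,\qquad
\Pr[\xi_v^i=1]=p_v/\ell^2\quad(1\le i\le\ell),
\]
coupled so that $v$ is open whenever one of its bits is $1$. This is possible
because the probability $r_v$ that some bit is $1$ is at most $p_v$. If $x_v=0$,
set all bits to zero. If $x_v=1$, then with probability $r_v/p_v$ draw the bits
conditioned on not all being zero, and otherwise set them all to zero. The
procedure generates these bits when it first queries $v$.

\paragraph{The search.}
Start with $Z=\{s\}$. For $j=\ell,\ell-1,\dots,1$, perform round $j$ as follows.
\begin{enumerate}
\item Let $Y_j$ be the set of sites $v$ such that $(v,j)\in A$ and $u\to v$ for
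some $u\in Z$. If $|Y_j|\ge N$, call the round \emph{crowded}, and keep only the
first $N$ sites of $Y_j$ in a fixed order.
\item Query the sites of $Y_j$. Add $v\in Y_j$ to $Z$ if $\xi_v^0=1$, or if
$\xi_v^i=1$ for some $i\ge j$.
\end{enumerate}
Every site in $Z$ is known to be open and is reached from $s$ along edges known
to be open. So the search succeeds if some $v\in Z$ has $v\to t$. We distinguish
two ways in which it could fail.

\paragraph{No round is crowded.}
In this case the search follows every $A$-chain with $s\to v_j$ whose sites all
have $\xi^0=1$. The sites with $\xi^0=1$ have the same law as the open sites of a
sample from $\mu_\rho$, each kept independently with probability $1-1/\ell$.
By~(P1), the expected maximum number of disjoint chains of this kind is at least
$(1-1/\ell)^\ell M/4\ge M/16$. By Fact~\ref{fact:bk}, the probability that there
is none is at most $16/M\le16/k$.

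\paragraph{Some round is crowded.}
Fix $j$. Condition on the bits consulted before round $j$, and suppose that they
make round $j$ crowded. They determine $Y_j$ and $H=Y_\ell\cup\dots\cup Y_j$.

Call a site $v$ \emph{lit} if $v\in H$ and $\xi_v^j=1$, or if $v\notin H$ and
$\xi_v^0=1$. None of these bits was consulted before round $j$. So the lit sites
have the following conditional law. Draw $z\sim\mu_\rho$, and keep each open site
independently, with probability $1/\ell^2$ inside $H$ and $1-1/\ell$ outside $H$.

Call an $A$-chain $v_i\to\dots\to v_1\to t$ an \emph{exit} if $v_i$ is its only
site in $H$, and either $i<j$, or $i=j$ and $v_j\in Y_j$. By~(P2), the packing of
$z$ has in expectation at least $\eta N$ paths that are $A$-chains with
$v_j\in Y_j$. Keep the part of each such path from its last site in $H$ onward.
This gives disjoint exits. Each becomes entirely lit with probability at least
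$\ell^{-2}(1-1/\ell)^{\ell-1}\ge1/(3\ell^2)$. By Fact~\ref{fact:bk}, the
conditional probability that no exit is entirely lit is at most
\[
\frac{3\ell^2}{\eta N}\le\frac3{k\ell}.
\]
A union bound over $j$ shows that, except with probability $3/k$, every crowded
round has an entirely lit exit.

Suppose that this holds. Let $j$ be the \emph{last} crowded round, and let
$v_i\to\dots\to v_1\to t$ be an entirely lit exit for it. We claim that
$v_i\in Y_i$. If $i=j$, this is part of the definition. If $i<j$, then round $i$
is not crowded, and $v_i\in H$ already has a predecessor in $Z$.

Since $\xi_{v_i}^j=1$ and $j\ge i$, the site $v_i$ belongs to $Z$ after round
$i$. The later rounds are not crowded, and the remaining sites of the exit have
$\xi^0=1$. So $v_{i-1},\dots,v_1$ enter $Z$ in turn, and the search succeeds.

The two cases together give failure probability at most $16/k+3/k=19/k$. \qed

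\section{A Sharper Bound for Planar Networks: Proof of Theorem~\ref{thm:planar}}
\label{sec:planar}

If $s$ and $t$ lie in different components of $G$, no query is needed. Otherwise
discard the other components. Embed $G+st$ in the plane and take its dual. Let
$s^*,t^*$ be the ends of the edge dual to the added edge, and delete that edge to
obtain $G^*$. Identify the edges of $G^*$ with those of $G$. By cycle--cut
duality, an edge set contains an $s$--$t$ path of $G$ exactly when its removal
separates $s^*$ from $t^*$ in $G^*$. Declare an edge closed in $G^*$ when it is
open in $G$. Path certificates of $G$ are then cut certificates of $G^*$.

Run Algorithm~1 with $k=\lceil(m/\log m)^{1/2}\rceil$ and two changes. In Step~2,
use the score
\[
\sigma_e(\rho)=\Ex_{z\sim\mu_\rho}[g_e(z)+g_e^*(z)],
\]
where $g^*$ is the cut score of $G^*$. In Step~3, replace \FindPath{} by
\FindCut{} on $G^*$.

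All costs are equal, so $\kappa=1$ and Lemma~\ref{lem:potential}(a) gives
$\Gamma=O(k\log m)$ for both graphs. The martingale part of the proof of
Lemma~\ref{lem:prepare} bounds the expected cost of Step~2 by $2\Gamma$.

The proof of Lemma~\ref{lem:cut} uses regularity only through the bound
$\Ex g_e(z)\le2c_e$, which now holds for both $g$ and $g^*$. So that lemma
applies to $G$. It also applies to $G^*$, with $\alpha$ in place of $\gamma$.
Proposition~\ref{prop:phase} follows as before, with
\[
\Lambda=O(m/k+k\log m)=O(\sqrt{m\log m}).
\]
Summing over the phases as in Section~\ref{sec:alg} gives the ratio
$O(\Lambda\log m)=O(m^{1/2}\log^{3/2}m)$. \qed

\end{document}
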